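\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,combelow,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\hor}{hor}

\title[Complete multiplicative connections]{Complete multiplicative connections on locally trivial families of Lie groupoids}
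\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lau and M\u{a}rcu\cb{t} proved that a family of source-proper Lie groupoids is locally trivial exactly when it carries a complete multiplicative Ehresmann connection, and asked whether every locally trivial family carries one. We extend the equivalence to all proper Lie groupoids and, more generally, to groupoids whose orbits are separated by smooth invariant functions. It also holds for fibres with a compact manifold of objects. We then answer the question in the negative: over the two-torus there is a locally trivial family of source-connected Lie groupoids with closed orbits that has no complete multiplicative connection. The obstruction is an unboundedness theorem for products of volume-preserving automorphisms of $\C^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

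Every fibre bundle has a complete Ehresmann connection. For non-compact fibres this is a delicate fact, since completeness is lost under convex combinations, and its proof is due to del Hoyo \cite{dH}. When the fibres are Lie groupoids, one wants parallel transport to preserve their structure, which leads to \emph{multiplicative Ehresmann connections} (MECs). These were introduced for extensions in \cite{LSX}, developed in \cite{FM}, and defined for all surjective submersions of Lie groupoids by Lau and M\u{a}rcu\cb{t} \cite{LM}. Lau and M\u{a}rcu\cb{t} showed that a locally trivial family of Lie groupoids always has a MEC, and that it has a complete one if its fibre is source-proper \cite[Proposition 6.3, Theorems 1.3 and 6.7]{LM}. They asked whether a complete MEC exists on every locally trivial family \cite[Question 6.12]{LM}. The case where the fibre is a Lie group is treated in \cite{AMS}.

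In this paper we extend their theorem to a much larger class of fibres, and we show that the answer to their question is no. The positive result is proved in Section \ref{sec:pos}.

\begin{theorem}\label{thm:A}
A locally trivial family of Lie groupoids admits a complete MEC if its typical fibre $\cF\tto F$ satisfies one of the following conditions:
\begin{enumerate}[\rm(a)]
\item the smooth invariant functions on $F$ separate the orbits of $\cF$;
\item there is a smooth, proper, invariant function $F\to[0,\infty)$.
\end{enumerate}
\end{theorem}

Condition (a) holds for proper groupoids, for transitive groupoids and for bundles of Lie groups. Condition (b) holds for every Lie groupoid over a compact manifold. Source-proper groupoids satisfy both. In particular, source-properness can be replaced by properness in \cite[Theorem 1.3]{LM}.

\begin{theorem}\label{thm:proper}
If the total groupoid of a family of Lie groupoids is proper, then local triviality of the family is equivalent to the existence of a complete MEC.
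\end{theorem}

The method of \cite{dH} and \cite{LM} traps horizontal curves between level sets of invariant functions. We use it as a first step, but it cannot prevent a curve from escaping along a non-compact orbit. To stop such curves we build compact hypersurfaces transverse to the orbits, and make the connection tangent to them by adding inner derivations. A separate argument passes from objects to arrows without assuming properness or source-connectedness (Proposition \ref{prp:arrows}).

Sections \ref{sec:C2} and \ref{sec:neg} contain the counterexample.

\begin{theorem}\label{thm:B}
Let $N$ be a manifold with a smooth map to the torus $\R^2/\Z^2$ that pulls back the area form to a non-exact form; for example, a closed orientable surface of positive genus. Then there is a locally trivial family of Lie groupoids over $N$ that admits no complete MEC. Its typical fibre is source-connected, and all its orbits are closed embedded submanifolds.
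\end{theorem}

Thus separation by invariant functions cannot be weakened to closedness of the orbits in Theorem \ref{thm:A}. The dimension two is also minimal, because over a one-dimensional base a complete MEC always exists (see the end of Section \ref{sec:neg}).

The fibre in Theorem \ref{thm:B} is a central extension of the complex tangent groupoid of a surface. It is designed so that the holonomy of any complete MEC acts on $\C^2$ by volume-preserving automorphisms of the form $z+\eps Q(z)+O(|z|^5)$, for a fixed quartic vector field $Q$. The topology of the family forces $\eps$ to be comparable to the enclosed area for small loops near some point. Completeness would then bound all products formed from a sequence of shrinking loops, and Theorem \ref{thm:cube} shows that these products are never bounded. Its proof rests on H\"ormander's $L^2$-estimate.

\section{Preliminaries}

\subsection{Assumptions and conventions}
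Manifolds, including spaces of arrows, are Hausdorff and second countable. We write $I=[0,1]$. For a Lie groupoid $\cG\tto M$, we denote by $\bs$ and $\bt$ the source and target, by $A$ the Lie algebroid, by $\rho$ its anchor, and by $q\colon M\to M/\cG$ the projection to the orbit space, which is an open map. A function on $M$ is \emph{invariant} if it is constant on orbits. A subset of $M$ is \emph{cocompact} if it lies in the saturation of a compact set. Automorphisms are automorphisms of real Lie groupoids, and a family of them is smooth if its evaluation map is smooth.

\subsection{Families and connections}
We follow \cite{LM}. A \emph{family of Lie groupoids} is a surjective submersion $\pi\colon\cG\to N$ that is a morphism to the unit groupoid of a manifold $N$, which we take to be connected. Its base map is $\pi_0\colon M\to N$. It is \emph{locally trivial} with typical fibre $\cF\tto F$ if $N$ is covered by open sets $V$ with groupoid isomorphisms $\pi^{-1}(V)\cong V\times\cF$ over $V$.

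A MEC is an Ehresmann connection $\Hor\subset T\cG$ for $\pi$ that is a subgroupoid of $T\cG\tto TM$. Its base $\Hor_0\subset TM$ is a connection for $\pi_0$, and the horizontal lifts are denoted $\hor$ and $\hor_0$. A connection is \emph{complete} if each lift of each smooth path $I\to N$ is defined on all of $I$. We use two facts.
\begin{enumerate}
\item[(F1)] A connection for $\pi$ is a MEC if and only if $\hor(X)$ is a multiplicative vector field for all $X\in\mathfrak X(N)$ \cite[Lemma 6.1]{LM}.
\item[(F2)] For a MEC, the sources, targets, units, inverses and products of horizontal curves are horizontal \cite[Proposition 3.5]{LM}.
\end{enumerate}
By (F2), the parallel transport of a complete MEC consists of groupoid isomorphisms. Transport along the rays of a chart then shows that the family is locally trivial.

\subsection{Two operations on connections}
By (F1), a locally finite affine combination of MECs with invariant coefficients is a MEC. This applies to the product connections of local trivializations, if each coefficient is supported in the corresponding domain.

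For $\sigma\in\Gamma(A)$, let $\delta\sigma$ be the sum of the right-invariant vector field of $\sigma$ and its push-forward under inversion. This is a multiplicative vector field covering $\rho(\sigma)$ \cite{MX}. If $\sigma$ has compact support, then $\delta\sigma$ is complete and its flow consists of inner automorphisms. Since functions on $N$ are invariant, (F1) shows that for each MEC and each vector bundle map $\theta\colon\pi_0^*TN\to A$ the formula
\[
X\mapsto \hor(X)+\delta(\theta(X))
\]
defines another MEC, with base lift $\hor_0+\rho\circ\theta$. We call it an \emph{inner modification}. Derivatives of invariant functions along horizontal lifts are unchanged by inner modifications.

\section{Existence of complete connections}\label{sec:pos}

In this section we prove Theorems \ref{thm:A} and \ref{thm:proper}. Throughout, $\pi\colon(\cG\tto M)\to N$ is a family of Lie groupoids.

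\subsection{From objects to arrows}

\begin{definition}
For $x\in M$, let $D_x\subset T_xM$ be the set of vectors $\frac{d}{dt}\big|_{t=0}h_t(x)$, where $(h_t)$ is a smooth family of automorphisms of $\cG$ with $h_0=\id$. A MEC is \emph{admissible} if $\Hor_0\subset D$.
\end{definition}

Composing and rescaling families shows that $D_x$ is a linear subspace. Conjugating them shows that $Th(D_x)=D_{h(x)}$ for every automorphism $h$. For any smooth family $(h_w)$ of automorphisms, the partial derivatives of $w\mapsto h_w(x)$ at $w$ lie in $D_{h_w(x)}$.

The flows of the fields $\delta\sigma$ show that $\rho(A)\subset D$. The base of the product connection of a local trivialization $V\times\cF$ also lies in $D$, as one sees from flows of compactly supported vector fields on $V$. Hence the MECs glued from product connections are admissible, and so are their inner modifications.

The next lemma is the usual argument from the orbit theorem of Stefan and Sussmann \cite{St,Su}.

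\begin{lemma}\label{lem:plaque}
Let $x(t)$ be a horizontal curve in $M$ for an admissible MEC, and let $T$ be in its domain. Then $x(t)=h_t(x(T))$ for $t$ near $T$, where $(h_t)$ is a smooth family of automorphisms of $\cG$.
\end{lemma}

\begin{proof}
Put $x=x(T)$. Composing one-parameter families, we find a smooth family $(h_w)$ with $h_0=\id$ such that $w\mapsto h_w(x)$ embeds a small ball as a submanifold $P$ with $T_xP=D_x$. At each $y\in P$ we have $T_yP\subset D_y$ and $\dim D_y=\dim D_x$, so $T_yP=D_y$. Hence $\Hor_0$ is tangent to $P$. By uniqueness of horizontal lifts, $x(t)\in P$ for $t$ near $T$.
\end{proof}

A MEC with complete base is complete when $\cG$ is source-connected \cite[Theorem 5.6]{LM}; for proper groupoids, compare \cite[Lemma 4.4]{CMS}. Admissibility makes such assumptions unnecessary.

\begin{proposition}\label{prp:arrows}
An admissible MEC is complete if its base connection is complete.
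\end{proposition}

\begin{proof}
Fix a path $\gamma\colon I\to N$. For each $t$, the arrows over $\gamma(t)$ whose horizontal lift is defined on $I$ form an open subgroupoid of the fibre, by (F2). It contains the units, and therefore it contains every arrow that is joined to a unit within its source-fibre.

Suppose that a lift $g(t)$ has maximal domain $[0,T)$. Its source $x(t)$ extends to $I$, and we write $x(t)=h_t(x(T))$ near $T$ by Lemma \ref{lem:plaque}. For $t<T$ near $T$, the curve $h_t^{-1}(g(t))$ lies in a single connected component $S$ of $\bs^{-1}(x(T))$. Let $g'(t)$ be the lift of $\gamma$, defined near $T$, through some point of $h_T(S)$ at time $T$. Its source is $x(t)$, so $h_t^{-1}(g'(t))$ lies in $S$ as well.

Thus $g(t)$ and $g'(t)$ are in the same component of $\bs^{-1}(x(t))$. The horizontal curve $k(t)=g(t)g'(t)^{-1}$ consists of arrows joined to units within their source-fibres, so it extends to $I$. Then $k(t)g'(t)$ extends $g(t)$ to time $T$, a contradiction.
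\end{proof}

\subsection{Control in the orbit space}
The following is a variant of the construction in \cite{dH} and \cite[Section 6.3]{LM}.

\begin{proposition}\label{prp:transverse}
Let $\pi$ be locally trivial, and suppose that the typical fibre has a smooth invariant function $\phi\colon F\to[0,\infty)$ with cocompact sublevel sets. Then there is an admissible MEC with the following property. For this MEC and for each of its inner modifications, every horizontal lift $m\colon[0,T)\to M$ of a path $\gamma\colon I\to N$ has cocompact image. If $\phi$ is proper, the image is precompact.
\end{proposition}

\begin{proof}
Choose a countable, locally finite cover of $N$ by trivializing open sets $V^\alpha$, and an open cover $\{U^\alpha\}$ with $\overline U^\alpha\subset V^\alpha$ compact. Let $\hor^\alpha$ be the product connection over $V^\alpha$, and let $\phi^\alpha$ be the function on $\pi_0^{-1}(V^\alpha)$ induced by $\phi$. We regard functions on $N$ as invariant functions on $M$. Take a partition of unity $\{\chi^\alpha\}$ subordinate to $\{U^\alpha\}$, and put $\Theta=\sum\chi^\alpha\phi^\alpha$.

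The sublevel sets of $\phi^\alpha$ over $\overline U^\alpha$ are cocompact. So are those of $\Theta$, because $\Theta(m)\le c$ implies $\phi^\beta(m)\le c$ for some $\beta$ with $\pi_0(m)\in U^\beta$. Continuous invariant functions are bounded on cocompact sets. Hence, on subsets of $\pi_0^{-1}(\overline U^\alpha)$, the function $\Theta$ is bounded if and only if $\phi^\alpha$ is.

Let $(\alpha_j)_{j\ge1}$ be a sequence in which each index occurs infinitely often. Starting from $c_0=0$, we can therefore choose inductively $r_j\ge j$ and $c_j\ge c_{j-1}+4$ such that
\[
Z_j:=\pi_0^{-1}(\overline U^{\alpha_j})\cap\{\phi^{\alpha_j}=r_j\}\ \subset\ \{c_{j-1}+2<\Theta<c_j-2\}.
\]
Multiplying a cut-off function on $N$ by a cut-off function of $\Theta$, we obtain an invariant function $\kappa_j$ that equals $1$ near $Z_j$ and is supported in $\pi_0^{-1}(V^{\alpha_j})\cap\{c_{j-1}<\Theta<c_j\}$. Define an admissible MEC by
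\[
\hor=\sum_j\kappa_j\hor^{\alpha_j}+\Big(1-\sum_j\kappa_j\Big)\sum_\alpha\chi^\alpha\hor^\alpha .
\]
Near $Z_j$, the function $\phi^{\alpha_j}$ is constant along horizontal curves, and this remains true after an inner modification.

Given $m$ as in the statement, choose $\alpha$ and $t_0<T$ with $\gamma([t_0,T])\subset U^\alpha$. Then choose $j$ with $\alpha_j=\alpha$ and $r_j>\phi^\alpha(m(t_0))$. The set of $t\in[t_0,T)$ with $\phi^\alpha(m(t))=r_j$ is open and closed, and does not contain $t_0$. So it is empty, and $\phi^\alpha(m(t))<r_j$ on $[t_0,T)$.
\end{proof}

\begin{lemma}\label{lem:exhaust}
If the invariant functions of $\cF\tto F$ separate its orbits, then $F/\cF$ is Hausdorff, locally compact and second countable, and there is a smooth invariant function $\phi\colon F\to[0,\infty)$ with cocompact sublevel sets.
\end{lemma}

\begin{proof}
The first claims hold because invariant functions descend to continuous functions and $q$ is open. Let $V$ be a precompact open neighbourhood of $q(x)$. As $\partial V$ is compact, there is a finite sum of squares of invariant functions, $\xi$, with $\xi(x)=0$ and $\xi>1$ over $\partial V$. Take $\chi\ge0$ smooth and supported in $(-\infty,1)$, with $\chi(0)>0$. The function equal to $\chi\circ\xi$ over $V$ and to zero elsewhere is smooth, invariant and positive at $x$. By paracompactness of $F/\cF$, such functions yield a smooth invariant partition of unity $\{\beta_k\}_{k\ge1}$ with cocompact supports. Take $\phi=\sum k\beta_k$.
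\end{proof}

\subsection{Control along the orbits}
In the next two lemmas we assume that the invariant functions of $\cG$ separate its orbits. The first one says that a lift with cocompact image can be continued up to equivalence.

\begin{lemma}\label{lem:limit}
For any MEC, let $m\colon[0,T)\to M$ be a horizontal lift of $\gamma\colon I\to N$ with cocompact image. Then there is a horizontal lift $x(t)$ of $\gamma$, defined on a neighbourhood of $T$, such that $q(m(t))=q(x(t))$ for $t<T$ near $T$.
\end{lemma}

\begin{proof}
Choose $t_n\uparrow T$ and points $x_n$ in the orbit of $m(t_n)$ that converge to some $x\in M$. Let $x_n(t)$ and $x(t)$ be the lifts of $\gamma$ with $x_n(t_n)=x_n$ and $x(T)=x$. For large $n$ they are defined on a common interval $J$ around $T$, and $x_n(t)\to x(t)$ there.

The set of $t\in J\cap[0,T)$ with $q(x_n(t))=q(m(t))$ contains $t_n$. It is closed, because $M/\cG$ is Hausdorff. It is open, because an arrow from $x_n(t)$ to $m(t)$ has a local horizontal lift, whose source and target are these two curves by (F2). So it is all of $J\cap[0,T)$. Now let $n\to\infty$.
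\end{proof}

The second lemma provides countably many charts in which horizontal curves do not move in the orbit space.

\begin{lemma}\label{lem:charts}
There are countably many invariant open sets $\cU_i\subset M$, invariant sets $P_i\subset\cU_i$ with $q(P_i)$ compact, and smooth maps $r_i\colon\cU_i\to M$, with these properties.
\begin{enumerate}
\item Each $r_i$ has the form $r_i(m)=h_{w(m)}^{-1}(m)$, where $(h_w)_{w\in\R^d}$ is a smooth family of automorphisms and $w\colon\cU_i\to\R^d$ is smooth and invariant.
\item Let $x(t)$ be a horizontal curve of an admissible MEC, defined near $T$. Then there is an $i$ such that, for $t$ near $T$, we have $x(t)\in P_i$ and the orbit of $r_i(x(t))$ does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_x\subset T_xM$ be the common kernel of the differentials of all smooth invariant functions, and put
\[
d(x)=\dim D_x/(D_x\cap K_x).
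\]
The function $d$ is preserved by automorphisms. By Lemma \ref{lem:plaque}, it is constant along the horizontal curves of admissible MECs.

Fix $x\in M$ and let $d=d(x)$. By the definition of $d$, there are a smooth invariant map $\xi\colon M\to\R^d$ and a smooth family $(h_w)_{w\in\R^d}$ with $h_0=\id$ such that $w\mapsto\xi(h_w^{-1}(x))$ has invertible derivative at $0$. By the implicit function theorem, for $m$ in an open neighbourhood of $x$ the equation
\[
\xi(h_w^{-1}(m))=\xi(x)
\]
has a unique solution $w(m)$ in a fixed small ball, and the derivative in $w$ is invertible at this solution. The equation is invariant in $m$. So the same holds on the saturation $\cU$ of this neighbourhood, and $w\colon\cU\to\R^d$ is smooth and invariant. Put $r(m)=h_{w(m)}^{-1}(m)$, and let $P\subset\cU$ be the preimage of a compact neighbourhood of $q(x)$.

Let $x(t)$ be a horizontal curve in $\cU$ of an admissible MEC, with $d(x(t))=d$, and put $y(t)=r(x(t))$. Then $\dot y\in D_y$ and $d\xi(\dot y)=0$. The map $d\xi\colon D_y\to\R^d$ is onto, because the derivative in $w$ above is invertible. Its kernel contains $D_y\cap K_y$, which has codimension $d(y)=d$ in $D_y$, so the two subspaces coincide. Hence $\dot y\in K_y$. All invariant functions are thus constant along $y(t)$, and $y(t)$ stays in one orbit.

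Finally, for each integer $d$, cover the set $\{x:d(x)=d\}$ by the interiors of countably many sets $P$ constructed at points of this set. Together these charts satisfy (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In case (b), Proposition \ref{prp:transverse} gives an admissible MEC for which lifts in $M$ stay in compact sets. Its base is therefore complete, and Proposition \ref{prp:arrows} applies.

Assume (a). By local triviality, the invariant functions of $\cG$ separate its orbits too. Let $\hor$ be the MEC given by Lemma \ref{lem:exhaust} and Proposition \ref{prp:transverse}. Choose a smooth proper function $f\colon M\to[0,\infty)$, and put $f_i=f\circ r_i$ for the charts of Lemma \ref{lem:charts}.

\emph{Step 1: $f_i$ is proper on $P_i$.}
The set $P_i$ is closed and $w(P_i)$ is compact. The set $P_i\cap\{f_i\le c\}$ is a closed subset of the compact set $\bigcup_{w\in w(P_i)}h_w(\{f\le c\})$.

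\emph{Step 2: for each $i$ and each $R>0$ there is a compact set $W\subset P_i\cap\{f_i>R\}$ such that}
\begin{enumerate}[(i)]
\item \emph{$df_i\circ\rho\ne0$ at every point of $W$;}
\item \emph{for every orbit $O$ there is $c>R$ with $P_i\cap r_i^{-1}(O)\cap\{f_i=c\}\subset W$.}
\end{enumerate}
For $c\in\R$, the set $B_c=q(\{f=c,\ df\circ\rho=0\})$ is compact. By Sard's theorem for $f\circ\bt$ on a source-fibre, a given orbit belongs to $B_c$ only for $c$ in a null set. So the complements of the sets $B_c$ with $c>R$ form an open cover of $M/\cG$.

The map $r_i$ agrees with an automorphism on each orbit. It therefore induces a continuous map of orbit spaces, and $q(r_i(P_i))$ is compact. Write this set as a finite union of compact sets $E_c$, with $c>R$ and $E_c\cap B_c=\emptyset$, and put
\[
W=\bigcup_c\{m\in P_i:\ q(r_i(m))\in E_c,\ f_i(m)=c\}.
\]
This set is compact by Step 1, and satisfies (ii). It satisfies (i) because $Tr_i$ maps $\rho(A_m)$ onto $\rho(A_{r_i(m)})$.

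\emph{Step 3: an inner modification.}
Let $(i_j)_{j\ge1}$ be a sequence in which each index occurs infinitely often. For fixed $i$, the sets $W$ of Step 2 leave every compact set as $R\to\infty$. So we can choose such sets $W_j$, for the index $i_j$ and some $R\ge j$, with pairwise disjoint, locally finite open neighbourhoods $\mathcal O_j\subset\cU_{i_j}$. By (i), there are sections $\sigma_j\in\Gamma(A)$, compactly supported in $\mathcal O_j$, with $df_{i_j}(\rho(\sigma_j))=1$ near $W_j$. Consider the inner modification of $\hor$ by
\[
\theta(v)=-\sum_j df_{i_j}(\hor_0(v))\,\sigma_j .
\]
It is admissible, and $f_{i_j}$ is constant along its horizontal curves near $W_j$.

\emph{Step 4: the modified connection is complete.}
Let $m\colon[0,T)\to M$ be a horizontal lift of a path $I\to N$. Its image is cocompact by Proposition \ref{prp:transverse}. Recall that $P_i$ is invariant and that $r_i$ maps orbits to orbits. By Lemmas \ref{lem:limit} and \ref{lem:charts}, there are thus an index $i$, an orbit $O$ and $t_0<T$ such that
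\[
m(t)\in P_i\cap r_i^{-1}(O)\qquad\text{for } t\in[t_0,T).
\]
Choose $j>f_i(m(t_0))$ with $i_j=i$, and let $c>j$ be given by (ii) for $W_j$ and $O$. Whenever $f_i(m(t))=c$ with $t\ge t_0$, we have $m(t)\in W_j$. So the set of such $t$ is open and closed in $[t_0,T)$, and hence empty. By Step 1, $m$ stays in a compact set, and therefore extends to time $T$. The base connection is complete, and Proposition \ref{prp:arrows} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
A family with a complete MEC is locally trivial by (F2). Conversely, the typical fibre is proper. A proper Lie groupoid has a Hausdorff orbit space and has smooth invariant partitions of unity subordinate to invariant open covers \cite[Proposition 8]{CM}. So condition (a) of Theorem \ref{thm:A} holds.
\end{proof}

\section{Products of automorphisms of \texorpdfstring{$\C^2$}{C2}}\label{sec:C2}

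Write $z=(x,y)\in\C^2$ and $\omega=dx\wedge dy$, and let $B_R$ be the open ball of radius $R$ about the origin. For a holomorphic function $H$, put $X_H=(\partial_yH,-\partial_xH)$. We fix
\[
H_0=xy(x^3+y^3),\qquad Q=X_{H_0}=(x^4+4xy^3,\ -4x^3y-y^4).
\]
The form $H_0$ is a product of five pairwise independent linear forms, so $Q$ vanishes only at the origin. Let $G$ be the group of holomorphic automorphisms $g$ of $\C^2$ such that
\[
g^*\omega=\omega\qquad\text{and}\qquad g(z)=z+\eps(g)Q(z)+O(|z|^5)\quad\text{for some }\eps(g)\in\C .
\]
The map $\eps\colon G\to(\C,+)$ is a homomorphism.

\begin{theorem}\label{thm:cube}
Let $h_1,h_2,\ldots\in G$, and suppose that the numbers $\eps_n=\eps(h_n)$ are non-zero and satisfy $\sum_n(7/8)^n\big|\log|\eps_n|\big|<\infty$. Then there is a ball on which the maps
\[
h_n^{\sigma_n}\circ\cdots\circ h_1^{\sigma_1},\qquad n\ge1,\quad\sigma_1,\ldots,\sigma_n\in\{0,1\},
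\]
are not uniformly bounded.
\end{theorem}

For a constant sequence, this follows from Cartan's uniqueness theorem. A related result of Rebelo \cite{Re} says that a complete holomorphic vector field on a surface has non-zero second jet at an isolated zero. We need sequences with $\eps_n\to0$ whose terms are otherwise unrelated, and these results do not cover them.

We use H\"ormander's estimate \cite{Ho} in the following form \cite[Appendix]{Bl}.

\begin{theorem}\label{thm:hormander}
Let $U\subset\C^n$ be a pseudoconvex domain and $\varphi\not\equiv-\infty$ a plurisubharmonic function on $U$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form and $\Lambda\ge0$ a bounded measurable function with $i\bar\alpha\wedge\alpha\le\Lambda\,i\partial\bar\partial\varphi$. If $\int_U\Lambda e^{-\varphi}<\infty$, then there is $u$ with $\bar\partial u=\alpha$ and
$\int_U|u|^2e^{-\varphi}\le\int_U\Lambda e^{-\varphi}$.
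\end{theorem}

The next lemma applies the standard method of prescribing jets by a singular weight. Its point is that the estimate does not depend on the domain and has an exponent smaller than $2$. In this section, $C$ denotes positive constants that depend only on $Q$.

\begin{lemma}\label{lem:root}
Let $U\subset\C^2$ be a pseudoconvex domain containing $B_1$, and let $\Delta\colon U\to B_2$ be holomorphic, with $\Delta(z)=\eta Q(z)+O(|z|^5)$ and $\eta\ne0$. Then there is a holomorphic map $f\colon U\to\C^2$ with
\[
f(z)=z+O(|z|^2)\qquad\text{and}\qquad\int_U|f|^2\le C|\eta|^{-7/4}.
\]
\end{lemma}

\begin{proof}
Cauchy's estimates on $B_1$ give $|\eta|\le C$, and $|\Delta-\eta Q|\le C|z|^5$ on $B_{1/2}$. Let $\mu=\min_{|z|=1}|Q(z)|>0$. For a small constant $c_0$ depending only on $Q$, the radius $s=c_0|\eta|$ is at most $1/2$, and
\[
|\Delta(z)|\ge\tfrac{\mu}{2}|\eta||z|^4\qquad\text{on }B_s .
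\]
Put $\psi=|\Delta|^2$ and $\tau=(\mu|\eta|s^4/32)^2$. Then $\tau$ is a constant multiple of $|\eta|^{10}$, and $\psi\ge\tau$ on $B_s\setminus B_{s/2}$. Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let $\kappa$ be $\chi(\psi/\tau)$ on $B_s$ and zero elsewhere. This function is smooth, and equals $1$ near the origin.

Consider the plurisubharmonic weight
\[
\varphi=\tfrac34\log\psi+\tfrac1{40}\log(\psi+\tau).
\]
By the Cauchy--Schwarz inequality, $i\partial\psi\wedge\bar\partial\psi\le\psi\,i\partial\bar\partial\psi$. On the set $S=B_s\cap\{\tau/2\le\psi\le\tau\}$, this gives
\[
i\partial\bar\partial\log(\psi+\tau)\ \ge\ \frac{\tau\,i\partial\bar\partial\psi}{(\psi+\tau)^2}\ \ge\ \frac{i\partial\psi\wedge\bar\partial\psi}{4\tau^2}.
\]
Let $z_k$ be either coordinate. The form $\alpha=\bar\partial(z_k\kappa)$ vanishes outside $S$, and equals $z_k\chi'(\psi/\tau)\tau^{-1}\bar\partial\psi$ on $S$. So Theorem \ref{thm:hormander} applies with $\Lambda=Cs^2$ on $S$ and $\Lambda=0$ elsewhere. We obtain $u_k$ with $\bar\partial u_k=\alpha$ and
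\[
\int_U|u_k|^2e^{-\varphi}\le Cs^2\cdot s^4\cdot\tau^{-31/40}\le C|\eta|^{6-31/4}=C|\eta|^{-7/4}.
\]
Near the origin, $u_k$ is holomorphic and $e^{-\varphi}$ is comparable to $|z|^{-6}$, so $u_k=O(|z|^2)$. Moreover $e^{-\varphi}\ge1/C$ on $U$, because $\psi<4$ and $\tau\le C$. The functions $f_k=z_k\kappa-u_k$ are the components of the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $\cC_n$ be the set of products $h_n^{\sigma_n}\circ\cdots\circ h_1^{\sigma_1}$, with $\cC_0=\{\id\}$. Fix $R\ge1$, and put
\[
R_n=R+2-2^{1-n},\qquad E_n=\bigcup_{g\in\cC_n}g(B_{R_n}).
\]
The set $E_n$ is connected and contains $B_R$. Say that $c>0$ is \emph{attained at level $n$} if there are a pseudoconvex domain $U\supset E_n$ and a holomorphic map $f\colon U\to B_1$ with $f(z)=cz+O(|z|^2)$. We claim:
\begin{equation}\label{eq:step}
\text{if $c$ is attained at level $n+1$, then $C^{-1}4^{-n}|c\,\eps_{n+1}|^{7/8}$ is attained at level $n$.}
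\end{equation}

Let $(U,f)$ attain $c$ at level $n+1$, and put $h=h_{n+1}$. The component $U'$ of $U\cap h^{-1}(U)$ containing the origin is pseudoconvex. It contains $g(B_{R_{n+1}})$ for every $g\in\cC_n$, because both $g$ and $h\circ g$ belong to $\cC_{n+1}$. The map $\Delta=f\circ h-f$ sends $U'$ into $B_2$, and
\[
\Delta=\eta Q+O(|z|^5),\qquad\eta=c\,\eps_{n+1}.
\]
Let $f'\colon U'\to\C^2$ be given by Lemma \ref{lem:root}. Take $g\in\cC_n$ and $z\in B_{R_n}$. The ball of radius $2^{-n}$ about $z$ lies in $B_{R_{n+1}}$, and $g$ is injective and preserves Lebesgue measure. The mean value inequality for $f'\circ g$ gives
\[
|f'(g(z))|^2\le C\,16^n\int_{U'}|f'|^2\le C\,16^n|\eta|^{-7/4}.
\]
So, for a suitable $C$ and $c'=C^{-1}4^{-n}|\eta|^{7/8}$, we have $|c'f'|<1$ on $E_n$. The component of $\{|c'f'|<1\}$ containing $E_n$ is pseudoconvex. This proves \eqref{eq:step}.

Suppose now that all the products send $B_{R+2}$ into $B_L$, for some $L\ge1$. The map $z/L$ on $B_L$ shows that $1/L$ is attained at every level $J$. Applying \eqref{eq:step} $J$ times, we find a number $c$ attained at level $0$ with
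\begin{align*}
\log c&=-(7/8)^J\log L+\sum_{n=0}^{J-1}(7/8)^n\Big(\tfrac78\log|\eps_{n+1}|-n\log4-\log C\Big)\\
&\ge-(7/8)^J\log L-C_1 .
\end{align*}
Here $C_1$ depends on the sequence $(\eps_n)$, but not on $R$, $L$ or $J$. On the other hand, Cauchy's estimate on $E_0=B_R$ gives $c\le1/R$. Letting $J\to\infty$, we get $\log R\le C_1$. So the products are unbounded on $B_{R+2}$ as soon as $\log R>C_1$.
\end{proof}

\section{A family without complete connections}\label{sec:neg}

We now prove Theorem \ref{thm:B}. We first construct a complex surface whose symmetries near the identity are governed by $G$, then a Lie groupoid that encodes this surface, and finally the family.

\subsection{The surface}
Consider the following automorphisms of $\C^2$, both of which preserve $\omega$:
\[
a(x,y)=\big(x+(y+x^2)^2,\ y+x^2\big),\qquad b(x,y)=(xe^{xy},\ ye^{-xy}).
\]
We have $a=\id+P_a+O(|z|^3)$ and $b=\id+P_b+O(|z|^5)$, where $P_a=(y^2,x^2)$ and $P_b=(x^2y,-xy^2)$. Since they are tangent to the identity, conjugation by $a$ or $b$ preserves $G$ and $\eps$. Moreover,
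\[
b\circ a-a\circ b=dP_b(P_a)-dP_a(P_b)+O(|z|^5)=Q+O(|z|^5).
\]
Therefore
\begin{equation}\label{eq:comm}
k:=a^{-1}bab^{-1}\in G,\qquad\eps(k)=1 .
\end{equation}
The maps $k_t(z)=t^{-1}k(tz)$ form a smooth path in $G$ from $k_0=\id$ to $k_1=k$. Let $\widehat G$ be the group generated by $a$, $b$ and $G$.

Let $\mathfrak m$ be the maximal ideal of holomorphic germs at $0\in\C^2$. Consider an ideal of the form $\mathfrak a=(\ell)+\mathfrak m^5$, where $(\xi,\ell)$ are holomorphic coordinates centred at $0$. We attach a line $L_{\mathfrak a}=\{\xi=0\}\cong\C$ to $\C^2\setminus\{0\}$ by means of the blow-up chart
\[
(\xi,w)\mapsto(\xi,\ell)=(\xi,\xi^5w),
\]
glued along $\xi\ne0$. The result depends only on $\mathfrak a$. Indeed, other coordinates for $\mathfrak a$ have the form $\ell'=u\ell+v\xi^5$ and $\xi'=u'\xi+v'\ell$, with $u$ and $u'$ units. Then
\begin{equation}\label{eq:chart}
\xi'=\xi\,(u'+v'\xi^4w),\qquad w'=\frac{uw+v}{(u'+v'\xi^4w)^5},
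\end{equation}
which is biholomorphic near $\xi=0$.

Let $\cI$ be the set of images of the five ideals $(\ell)+\mathfrak m^5$, with $\ell$ a linear factor of $H_0$, under the group generated by $a$ and $b$. This set is countable. The group $G$ fixes these five ideals, because $Q$ is tangent to the lines $\ell=0$. Being normal in $\widehat G$, it fixes every element of $\cI$, and $\widehat G$ permutes $\cI$.

Define $Y$ by attaching all the lines $L_{\mathfrak a}$, $\mathfrak a\in\cI$, to $\C^2\setminus\{0\}$. Let $\beta\colon Y\to\C^2$ be the holomorphic map that collapses them to the origin, and put $\Omega=\beta^*\omega$. The zero set of $\Omega$ is the union of the attached lines.

The complex surface $Y$ is connected and second countable. To see that it is Hausdorff, it suffices to separate points on two different lines. If a sequence in $\C^2\setminus\{0\}$ converges to points of both $L_{\mathfrak a}$ and $L_{\mathfrak a'}$, then $\ell$ and $\ell'$ are $O(|\xi|^5)$ along it, with $\xi\ne0$. So $\ell'(\xi,0)$ vanishes to order at least $5$, that is, $\ell'\in\mathfrak a$. By symmetry, $\mathfrak a=\mathfrak a'$.

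By \eqref{eq:chart}, each $g\in\widehat G$ lifts to an automorphism $\hat g$ of $(Y,\Omega)$. Smooth paths in a coset of $G$ lift to smooth paths, since $u,v,u',v'$ can be chosen to depend smoothly on a parameter.

\begin{lemma}\label{lem:surface}
Let $(\gamma_t)$ be a smooth path of holomorphic automorphisms of $Y$ with $\gamma_0=\id$ and $\gamma_t^*\Omega\in\C^*\Omega$. Then $\gamma_t=\hat g_t$ for a smooth path $(g_t)$ in $G$.
\end{lemma}

\begin{proof}
Each $\gamma_t$ preserves the complement $\C^2\setminus\{0\}$ of the zero set of $\Omega$. By Hartogs' theorem, its restriction extends to an automorphism $g_t$ of $\C^2$, which depends smoothly on $t$ by Cauchy's formula. The velocity of this path is, at each time, an entire vector field $X$ of constant divergence that lifts to a holomorphic vector field on $Y$. It suffices to show that every such $X$ has divergence zero and lies in $\C Q+O(|z|^5)$.

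Write $X=\nu E+X_H$, where $E=(x,y)$ is the Euler field, $\nu\in\C$ and $H(0)=0$. Let $\ell$ be a linear factor of $H_0$. In the corresponding chart,
\[
X(\ell)=5\xi^4w\,X(\xi)+\xi^5X(w),
\]
with $X(\xi)$ and $X(w)$ holomorphic. Setting $w=0$, we see that $X(\ell)=O(|z|^5)$ on the line $\ell=0$. Since $E(\ell)=\ell$, this means that $H=O(|z|^6)$ on that line. This holds for five lines. So the terms of $H$ of degree at most $4$ vanish, and its quintic term is a multiple of $H_0$. Thus
\[
X\in\nu E+\C Q+O(|z|^5).
\]
The field $b^*X$ also has constant divergence and lifts to $Y$, so it has no cubic term either. But $b^*E=E-2P_b+O(|z|^5)$, so the cubic term of $b^*X$ is $-2\nu P_b$. Hence $\nu=0$.
\end{proof}

\subsection{The typical fibre}
We use the holomorphic version of Connes' tangent groupoid \cite[Section II.5]{Co},
\[
\mathbb TY=(Y\times Y\times\C^*)\sqcup(TY\times\{0\})\ \tto\ Y\times\C .
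\]
It is the pair groupoid of $Y$ over each $\lambda\in\C^*$, and the bundle of additive groups $TY$ over $\lambda=0$. In a holomorphic chart of $Y$, the arrow $(p,p',\lambda)$ from $p'$ to $p$ has coordinates $(p',(p-p')/\lambda,\lambda)$, and a vector $u\in T_{p'}Y$ has coordinates $(p',u,0)$. This makes $\mathbb TY$ a Hausdorff complex Lie groupoid. Holomorphic maps induce morphisms of tangent groupoids, smoothly in parameters. In particular, we have a holomorphic groupoid morphism $v\colon\mathbb TY\to(\C^2,+)$, given by
\[
v(p,p',\lambda)=\frac{\beta(p)-\beta(p')}{\lambda},\qquad v(u,0)=T\beta(u).
\]
Our typical fibre is the central extension $\cF=\mathbb TY\times\C\tto Y\times\C$, with product
\[
(\mathsf g,\zeta)\cdot(\mathsf g',\zeta')=\big(\mathsf g\mathsf g',\ \zeta+\zeta'+\tfrac12\omega(v(\mathsf g),v(\mathsf g'))\big).
\]
This is a holomorphic analogue of Weinstein's groupoid of a Heisenberg--Poisson manifold \cite{We}. It is source-connected. Its orbits are the submanifolds $Y\times\{\lambda\}$ with $\lambda\ne0$, and the points of $Y\times\{0\}$. Its Lie algebroid is $TY\oplus\C$, with anchor $(u,e)\mapsto\lambda u$. The isotropy Lie algebra at $(p,0)$ is $T_pY\oplus\C$, with bracket given, up to sign, by $\Omega_p$.

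\begin{lemma}\label{lem:action}
The group $\widehat G$ acts on $\cF$ by automorphisms, with $g$ covering $\hat g\times\id_\C$. Smooth paths in a coset of $G$ act by smooth families.
\end{lemma}

\begin{proof}
For an arrow $(p,p',\lambda,\zeta)$ with $\lambda\ne0$, write $z=\beta(p)$ and $z'=\beta(p')$. The function $\tilde\zeta=\lambda^2\zeta+\frac12\omega(z,z')$ is additive under multiplication, because
\[
\omega(z-z',z'-z'')=\omega(z,z')+\omega(z',z'')-\omega(z,z'').
\]
Let $\vartheta_z(u)=\frac12\omega(z,u)$, a primitive of $\omega$. For $g\in\widehat G$, define an entire function $W_g$ by $dW_g=g^*\vartheta-\vartheta$ and $W_g(0)=0$. Then $W_{gg'}=W_g\circ g'+W_{g'}$. So the formula
\[
(p,p',\lambda,\tilde\zeta)\mapsto\big(\hat g(p),\hat g(p'),\lambda,\ \tilde\zeta-W_g(z)+W_g(z')\big)
\]
defines an action by automorphisms over $\lambda\ne0$. In the original coordinate, it sends $\zeta$ to $\zeta+\lambda^{-2}S$, where
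\[
S=W_g(z')-W_g(z)+\tfrac12\omega(z,z')-\tfrac12\omega(g(z),g(z')),\qquad z=z'+\lambda v .
\]
This is an entire function of $(z',v,\lambda)$. It vanishes at $\lambda=0$, and so does its derivative in $\lambda$, which there equals $-dW_g(v)-\vartheta(v)+g^*\vartheta(v)$. Hence $\lambda^{-2}S$ is entire, and it depends smoothly on any parameters in $g$. So the action extends to $\cF$.
\end{proof}

Conversely, the real Lie groupoid $\cF$ determines the complex structure of $Y$ up to sign, and $\Omega$ up to a constant.

\begin{lemma}\label{lem:rigid}
Let $(\Phi_t)$ be a smooth path of automorphisms of the real Lie groupoid $\cF$, with $\Phi_0=\id$. Then $\Phi_t$ preserves $Y\times\{0\}$, and acts on it as $\hat g_t$ for a smooth path $(g_t)$ in $G$.
\end{lemma}

\begin{proof}
An automorphism permutes the orbits. So the base map of $\Phi=\Phi_t$ has the form $(p,\lambda)\mapsto(\gamma^\lambda(p),\mu(\lambda))$, where $\mu$ is a diffeomorphism of $\C$ fixing $0$. Put $\gamma=\gamma^0$.

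The induced automorphism of the Lie algebroid preserves the kernel of the anchor over $\lambda\ne0$, which is the summand $\C$. By continuity it preserves this summand everywhere. Let $\Psi'$ and $\Psi''$ be the induced real-linear maps on the quotient $TY$ and on $\C$. Compatibility with the anchor reads
\[
\mu(\lambda)\,\Psi'_{(p,\lambda)}(u)=T\gamma^\lambda(\lambda u).
\]
Put $\lambda=re$ with $r\in\R$ and $e\in\C$, divide by $r$, and let $r\to0$. We obtain
\[
d\mu_0(e)\,\Psi'_{(p,0)}(u)=T\gamma(eu).
\]
With $m=d\mu_0(1)\ne0$, the case $e=1$ gives $\Psi'_{(p,0)}=m^{-1}T\gamma$. The case $e=i$ then gives $T\gamma(iu)=\nu\,T\gamma(u)$, where $\nu=d\mu_0(i)/m$. Applying this twice shows that $\nu^2=-1$, and continuity in $t$ gives $\nu=i$. So $\gamma$ is holomorphic.

For $\lambda\ne0$, conjugation by arrows acts as the identity on the isotropy groups $\C$. Hence $\Psi''_{(p,\lambda)}$ does not depend on $p$, and by continuity the same holds for $\lambda=0$. Compatibility with the isotropy brackets at $\lambda=0$ gives
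\[
\Psi''\circ\Omega=m^{-2}\gamma^*\Omega .
\]
The right-hand side is complex bilinear and $\Omega\not\equiv0$, so $\Psi''$ is multiplication by a complex number. Thus $\gamma^*\Omega\in\C^*\Omega$, and Lemma \ref{lem:surface} applies.
\end{proof}

\subsection{The family}
Let $N\to\R^2/\Z^2$ be as in Theorem \ref{thm:B}, and let $\widetilde N\to N$ be the pullback of the covering $\R^2\to\R^2/\Z^2$. It carries functions $u_1,u_2$ and commuting deck transformations $T_1,T_2$, with $u_i\circ T_j=u_i+\delta_{ij}$. By assumption, $du_1\wedge du_2$ is not exact on $N$.

Fix a smooth non-decreasing function $\chi\colon\R\to[0,1]$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Put $a_s=a\,k_{\chi(s)}$ for $s\in[0,1]$. By \eqref{eq:comm} we have $a_1=ba_0b^{-1}$, so this extends to a smooth path $(a_s)_{s\in\R}$ in the coset $aG$ with
\[
a_{s+1}=b\,a_s\,b^{-1}.
\]
The function $e(s)=\eps(a^{-1}a_s)$ satisfies $e(s+1)=e(s)+1$, again by \eqref{eq:comm}. By Lemma \ref{lem:action}, the maps
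\[
(n,\mathsf f)\mapsto(T_1n,\ a_{u_2(n)}\cdot\mathsf f),\qquad(n,\mathsf f)\mapsto(T_2n,\ b\cdot\mathsf f)
\]
are commuting automorphisms of $\widetilde N\times\cF$. They generate a free and proper action of $\Z^2$. The quotient
\[
\pi\colon\cG=(\widetilde N\times\cF)/\Z^2\longrightarrow N
\]
is a locally trivial family of Lie groupoids with typical fibre $\cF$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\pi$ has a complete MEC. Its pullback is a complete, $\Z^2$-invariant MEC on $\widetilde N\times\cF\to\widetilde N$.

\emph{Step 1: a one-form on $\widetilde N$.}
Parallel transport along a path $\gamma$ in $\widetilde N$ is a smooth path of automorphisms of $\cF$ starting at the identity. By Lemma \ref{lem:rigid}, it acts on $Y\times\{0\}$ through a smooth path in $G$, whose endpoint we denote by $g_\gamma$. Differentiating at time zero, we see that the base connection is tangent to $\widetilde N\times Y\times\{0\}$. There, the $Y$-component of the horizontal lift of $V\in T\widetilde N$ comes from an entire vector field
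\[
\alpha(V)\,Q+O(|z|^5)
\]
on $\C^2$. By Cauchy's formula, $\alpha$ is a smooth complex-valued one-form on $\widetilde N$. Comparing quartic terms in the transport equation gives
\begin{equation}\label{eq:flux}
\eps(g_\gamma)=\int_\gamma\alpha .
\end{equation}

\emph{Step 2: $\alpha$ is not closed.}
Invariance of the connection gives
\[
g_{T_1\gamma}=a_{u_2(\gamma(1))}\,g_\gamma\,a_{u_2(\gamma(0))}^{-1},\qquad g_{T_2\gamma}=b\,g_\gamma\,b^{-1}.
\]
By \eqref{eq:flux}, it follows that $T_1^*\alpha=\alpha+d(e\circ u_2)$ and $T_2^*\alpha=\alpha$. So the form $\alpha-u_1\,d(e\circ u_2)$ descends to $N$. If $\alpha$ were closed, then $du_1\wedge d(e\circ u_2)$ would be exact on $N$. Since the function $e\circ u_2-u_2$ descends to $N$, the form $du_1\wedge du_2$ would be exact too, contrary to the assumption.

\emph{Step 3: small loops.}
Choose an embedded disc in $\widetilde N$, identified with $\{|w|<2\}\subset\C$, on which $d\alpha$ is $\kappa$ times the area form, with $\kappa(0)\ne0$ and $|\kappa-\kappa(0)|\le|\kappa(0)|/2$. The curve
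\[
o(t)=1-e^{2\pi i\chi(t)}
\]
goes once around a unit circle, and vanishes outside $[1/3,2/3]$. For $j\ge1$, let $h_j\in G$ be the holonomy of the loop $2^{-j}o$. By \eqref{eq:flux} and Stokes' theorem, $4^j|\eps(h_j)|$ lies between two positive constants. So the sequence $(h_j)$ satisfies the assumption of Theorem \ref{thm:cube}.

\emph{Step 4: their products are bounded.}
For $\sigma\in\{0,1\}^{\mathbb N}$, define
\[
\gamma_\sigma(t)=\sum_{j\ge1}\sigma_j\,2^{-j}\,o\big(j(j+1)(t-1+1/j)\big),\qquad t\in I .
\]
The $j$-th term is supported between $1-1/j$ and $1-1/(j+1)$, and its $r$-th derivative is $O(2^{-j}j^{2r})$. Hence each $\gamma_\sigma$ is a smooth loop, and $\sigma\mapsto\gamma_\sigma$ is continuous from the compact space $\{0,1\}^{\mathbb N}$ to the $C^\infty$ topology.

By completeness and continuous dependence of solutions on parameters, the map $(\sigma,z)\mapsto g_{\gamma_\sigma}(z)$ is continuous on $\{0,1\}^{\mathbb N}\times(\C^2\setminus\{0\})$. So the maps $g_{\gamma_\sigma}$ are uniformly bounded on every sphere about the origin and, by the maximum principle, on every ball. But if $\sigma_j=0$ for $j>n$, then
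\[
g_{\gamma_\sigma}=h_n^{\sigma_n}\circ\cdots\circ h_1^{\sigma_1}.
\]
This contradicts Theorem \ref{thm:cube}.
\end{proof}

\begin{remark}
The family just constructed has MECs \cite[Proposition 6.3]{LM}, and its base map $\pi_0$ has complete connections \cite{dH}. Since $\cG$ is source-connected, \cite[Theorem 5.6]{LM} shows that no complete connection for $\pi_0$ is the base of a MEC.
\end{remark}

\begin{remark}
There is no counterexample with $\dim N=1$. Cut $N$ into a locally finite collection of compact arcs, near each of which the family is trivial. Near a cut point $u_0$, the two trivializations are related by $\psi^1=\psi(u)\psi^2$, for a smooth path $\psi$ of automorphisms. Let $\varsigma$ be a smooth map to a small interval about $u_0$, equal to the identity near $u_0$ and to $u_0$ outside that interval. Replacing $\psi^1$ by $\psi(u_0)\psi(\varsigma(u))^{-1}\psi^1$ makes the transition constant near $u_0$. The product connections then fit together to form a complete MEC.
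\end{remark}

Step 2 above uses the fundamental group of $N$, and our argument leaves the following case open.

\begin{question}
Is there a locally trivial family of Lie groupoids over $S^2$ that has no complete MEC?
\end{question}

\end{document}
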